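\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Kb}{\overline K}
\newcommand{\xx}{\mathbf x}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{A Threefold Way for Varieties of Principal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

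\begin{abstract}
The varieties $Z_n$ of principal minors of symmetric matrices are irreducible, invariant under $\SL(2)^{\times n}\rtimes\mathfrak S_n$, and closed under contraction and Segre products. We classify all sequences of varieties of binary tensors that have these properties and whose dimension is not $O(n)$. Apart from the full tensor spaces, they are the principal minors of matrices whose skew part has bounded rank, the principal minors of arbitrary matrices, and the principal Pfaffians. This characterizes the algebraic models of determinantal and Pfaffian point processes without assuming the existence of a kernel. For linear growth we show that a fixed power of every tensor in the sequence is a limit of determinants.
\end{abstract}
\maketitle

\section{Introduction}

Relations among principal minors have been studied since the nineteenth century \cite{Nanson}. The modern theory rests on a symmetry that is not visible on the matrices themselves. The $2^n$ principal minors form a tensor in $(\CC^2)^{\otimes n}$, and the variety of these tensors is invariant under
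\[G_n=\SL(2)^{\times n}\rtimes\mathfrak S_n .\]
Borodin and Rains \cite[\S4]{BR} proved this for arbitrary matrices and for a Pfaffian analog. Holtz and Sturmfels \cite{HS} proved it for the variety $Z_n$ coming from symmetric matrices, and Oeding used it to find equations.

\begin{theorem}[\cite{Oeding}]\label{thm:Oeding}
For $n\ge3$, the variety $Z_n$ is the zero set of the $G_n$-orbit of Cayley's $2\times2\times2$ hyperdeterminant.
\end{theorem}

Al Ahmadieh and Vinzant extended this to other ground rings and to Hermitian matrices, and showed that no finite list of orbits suffices for arbitrary matrices \cite{AV1,AV2}. The arbitrary $4\times4$ case is treated in \cite{BR,LS}.

All of this work starts from a given parametrization. Oeding proposed $Z_n$ as a model for the study of other $G$-varieties of tensors, which raises the opposite question: what other varieties are like it? We take as axioms the structural properties of $Z_n$ used in \cite[\S\S1, 4, 6]{Oeding}. Identify $(\CC^2)^{\otimes n}$ with the space $P_n$ of multiaffine polynomials in $x_1,\dots,x_n$, and write $\widehat X$ for the cone over a projective variety $X$.

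\begin{definition}
A \emph{family} is a sequence $X$ of nonempty irreducible closed subvarieties $X_n\subset\PP P_n$, $n\ge1$, such that
\begin{enumerate}
\item[(F1)] $X_n$ is $G_n$-invariant;
\item[(F2)] if $f\in\widehat X_{n+1}$, then $f|_{x_{n+1}=0}\in\widehat X_n$;
\item[(F3)] if $f\in\widehat X_p$ and $g\in\widehat X_q$, then $f(x_1,\dots,x_p)\,g(x_{p+1},\dots,x_{p+q})\in\widehat X_{p+q}$.
\end{enumerate}
It is \emph{proper} if $X_n\ne\PP P_n$ for some $n$, and \emph{superlinear} if $\dim X_n$ is not $O(n)$.
\end{definition}

By (F1) and (F2), a family is closed under contracting any factor with any linear form. Put $\xx=\operatorname{diag}(x_1,\dots,x_n)$, and consider the closures in $\PP P_n$ of the following sets:
\begin{align*}
Z_n^{(r)}&:\quad \det(1+L\xx), && L\in\CC^{n\times n},\ \rank(L-L^T)\le2r;\\
D_n&:\quad \det(1+L\xx), && L\in\CC^{n\times n};\\
\Pf_n&:\quad \textstyle\sum_J\pf(L_J)\,x^J, && L\in\CC^{2n\times2n},\ L^T=-L.
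\end{align*}
Here $x^J=\prod_{j\in J}x_j$, and in the last line $L_J$ consists of the $2\times2$ blocks indexed by $J\times J$. We have $Z_n=Z_n^{(0)}\subset Z_n^{(1)}\subset\dots\subset D_n\subset\Pf_n$.

\begin{theorem}[Main Theorem]\label{thm:main}
The proper superlinear families are exactly
\[Z^{(r)}\ \ (r=0,1,2,\dots),\qquad D,\qquad \Pf .\]
\end{theorem}

The hypotheses mention no matrix, no parametrization and no upper bound on the dimension. The three types in the conclusion arise from the alternative between orthogonal, non-self-dual and symplectic modules, as in Dyson's threefold way \cite{Dyson}.

\begin{cor}
Among proper superlinear families, the principal minors of symmetric matrices form the smallest and the principal Pfaffians form the largest.
\end{cor}

We do not classify the families of linear growth (see Remark~\ref{rem:hyp}), but they too come from determinants.

\begin{theorem}\label{thm:power}
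For every proper family $X$ there is an integer $m\ge1$ such that, for all $n$ and all $f\in\widehat X_n$, the power $f^m$ is a limit of scalar multiples of polynomials $\det(1+L(\xx\otimes1_m))$ with $L\in\CC^{mn\times mn}$.
\end{theorem}

We know of no earlier classification of these families. The closest results in spirit are the Kahn--Kung classification of varieties of matroids \cite{KK} and the classifications of consistent three-dimensional lattice equations \cite{ABS,PS,TW}. The latter fix in advance the dimension of the equation and the cells that carry its unknowns. Here the corresponding facts have to be proved. Our results concern varieties, and say nothing about the ideal-theoretic conjecture of \cite{HS}.

\subsection{Extended outline}
Section~\ref{sec:apps} gives applications. In Section~\ref{sec:back} we check that the listed sequences are families and pass to infinitely many factors, as Draisma and Kuttler \cite{DK} do for tensors of bounded rank. Section~\ref{sec:coord} shows that a proper family has coordinates each involving at most $k$ factors outside a fixed set, for some $k$.

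Section~\ref{sec:val} exploits (F3). We degenerate the generic tensor to a product in a way that is compatible with differentiation. In Section~\ref{sec:det} the tangent space along this degeneration produces a determinant. This proves Theorem~\ref{thm:power} and forces $k\le2$.

When $k=2$, second derivatives define an associative multiplication, which we study in Section~\ref{sec:alg}. In Section~\ref{sec:proof} the multiaffine property forces a simple module for this multiplication to have dimension one or two, and we identify the family.

\section{Applications of Theorem~\ref{thm:main}}\label{sec:apps}

\subsection{Application to defining equations}
Theorem~\ref{thm:Oeding} uses one polynomial whose orbit vanishes on $Z_n$ for every $n$. One may look for such a polynomial for other classes of tensors, for instance principal permanents or hafnians. The next statement says that this can succeed only inside the Pfaffian varieties. It assumes neither $\SL(2)$-invariance nor closure under contraction.

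\begin{cor}
Let $Y_n\subset\PP P_n$ be nonempty irreducible $\mathfrak S_n$-invariant varieties that satisfy \textup{(F3)} and whose dimension is not $O(n)$. Suppose there is a nonzero form on some $P_s$ whose $G_n$-orbit vanishes on $Y_n$ for all $n\ge s$. Then $Y_n\subset\Pf_n$ for all $n$.
\end{cor}
\begin{proof}
For $N\ge n$, take the closure of the image of $\SL(2)^{\times N}\cdot\widehat Y_N$ under $x_{n+1}=\dots=x_N=0$. These cones are irreducible and, by (F3), increase with $N$. So they stabilize to a cone $\widehat X_n\supset\widehat Y_n$. The $X_n$ form a superlinear family, and the given form vanishes on $X_s$.
\end{proof}

Principal Pfaffians are unchanged by congruence with block diagonal matrices in $\SL(2)^{\times n}$. For $n\ge4$ this action has finite generic stabilizer, so $\dim\Pf_n\le2n^2-4n$. Hence there is a gap in the possible dimensions.

\begin{cor}
A superlinear family satisfies either $\dim X_n\le2n^2-4n$ for all $n\ge4$, or $\dim X_n=2^n-1$ for all $n$. If it satisfies any relation at all, it satisfies one on five factors.
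\end{cor}

\subsection{Application to point processes}
Encode a random subset $\mathcal X$ of $\{1,\dots,n\}$ by $\sum_J\operatorname{Prob}(J\subset\mathcal X)\,x^J$. Then (F2) is marginalization and (F3) is independent union. Up to scalars, the action of $\SL(2)$ at a site includes thinning, reweighting, and the exchange of particles and holes. Conditioning on a site is a contraction.

\textbf{Restatement:} An irreducible algebraic model of random subsets that is closed under these operations and under relabeling, and has superlinearly many parameters, is either unconstrained or one of $Z^{(r)}$, $D$, $\Pf$. This applies in particular when the pairwise covariances are algebraically independent.

\section{Background on families and their generic points}\label{sec:back}

\subsection{Examples}
Let $\omega$ be the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $\Theta^\dagger=\omega^{-1}\Theta^T\omega$. Then $\Theta=\Theta^\dagger$ if and only if $\omega\Theta$ is skew, and in that case
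\begin{equation}\label{eq:pf}
\det(1+\Theta\xx)=\Big(\sum_J\pf((\omega\Theta)_J)\,x^J\Big)^2 .
\end{equation}
Here and below, when $\xx$ multiplies a block matrix, each $x_j$ is repeated along its block.

\begin{prop}\label{prop:examples}
$Z^{(r)}$, $D$ and $\Pf$ are proper superlinear families.
\end{prop}
\begin{proof}
They are irreducible, have quadratic dimension, are $\mathfrak S_n$-invariant and satisfy (F2). The group $\SL(2)^{\times n}$ is generated by the maps $f\mapsto f+t\,x_jf|_{x_j=0}$ and by the translations $\xx\mapsto\xx+\mathbf a$. The first kind adds $t$ to the $j$th diagonal entry of $L$, or to the $j$th diagonal block of $\Theta$. Up to a scalar, the second kind replaces a general $L$ by $L'=(1+L\mathbf a)^{-1}L$, and
\[L'-L'^T=(1+L\mathbf a)^{-1}(L-L^T)(1+\mathbf aL^T)^{-1}.\]
The same identity holds for $\Theta$ and $\dagger$. This gives (F1).

Block diagonal matrices give (F3) for $D$ and $\Pf$. For $Z^{(r)}$, write $L_i-L_i^T=U_i\omega U_i^T$ with $\omega$ of size $2r$, and use
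$\left(\begin{smallmatrix}L_1&U_1\omega U_2^T\\0&L_2\end{smallmatrix}\right)$.
\end{proof}

\begin{remark}\label{rem:hyp}
Without (F3), the orbit closures of the spaces of polynomials of degree at most $k$ have dimension of order $n^k$, for any $k$. Without irreducibility, one can take all products of points of the $Z_p$ and of arbitrary tensors with at most five factors. Families of linear growth include the Segre varieties. They also include, for each $r\ge2$, the principal minors of the matrices $L$ such that $\rank(\Lambda L-L\Lambda)\le r$ for some diagonal $\Lambda$ with distinct entries.
\end{remark}

\subsection{The generic point}
From now on $X$ is a proper family other than the family of Segre varieties, for which there is nothing to prove. Positive integers are called \emph{sites}, and all named sets of sites are finite. We write $\widehat X_I$ for the copy of $\widehat X_{|I|}$ in the variables $x_i$, $i\in I$. To \emph{restrict} a polynomial to $I$ is to set the other variables to zero.

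Since $X_1=\PP^1$, axiom (F3) shows that restriction $\widehat X_{I'}\to\widehat X_I$ is surjective. So the fields $K_I=\CC(\widehat X_I)$ have a union $K$. Let $\Kb$ be an algebraic closure of $K$, and let $\Kb_I$ be the algebraic closure of $K_I$ in it. The generic point of $\widehat X_I$ is
\[F_I=\sum_{J\subset I}z_Jx^J,\qquad z_J\in K_J .\]
Automorphisms and derivations act on polynomials through their coefficients. Finitely supported permutations of the sites act on $K$. So does every finitely supported complex vector $a$, by the automorphism $t_a$ with $t_aF_I=F_I(x+a)$ for all $I$ containing the support of $a$. The tangent space of $\widehat X_I$ at $F_I$ is
\[T_I=\{\eta F_I:\ \eta\text{ a $\CC$-derivation of }\Kb\},\]
and it has a basis with coefficients in $K_I$. Vector spaces are over $\Kb$ unless we say otherwise.

\begin{lemma}\label{lem:irred}
For large $I$, the multilinear form $F_I$ on $(\PP^1)^I$ is absolutely irreducible.
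\end{lemma}
\begin{proof}
If $F_I$ factors along a nontrivial partition $I=J\sqcup J'$, then by symmetry it factors along every partition with parts of these sizes. Any two sites are separated by such a partition. So $F_I$ is a product of linear forms, and $X_I$ is the Segre variety. If this happened for arbitrarily large $I$, restriction would give it for all $I$.
\end{proof}

\section{Coordinates involving boundedly many sites}\label{sec:coord}

The next lemma is a semilinear counterpart of Nagpal's shift theorem for FI-modules \cite{Nagpal}.

\begin{lemma}\label{lem:coord}
There are integers $n_0,k,d\ge1$ with the following property. For every set $H$ with $|H|\ge n_0$ there are tuples $\theta_S$ in $K_{H\cup S}$, indexed by the sets $S$ disjoint from $H$ with $|S|\le k$, such that $(\theta_S)_{S\subset I}$ is a transcendence basis of $K_{H\cup I}$ for every $I$ disjoint from $H$.

The length of $\theta_S$ depends only on $|H|$ and $|S|$. If $|S|=k$, the length is $d$, and one may use the tuple $\theta_S$ belonging to any subset of $H$ with at least $n_0$ elements.
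\end{lemma}
\begin{proof}
Let $\Omega_I\subset\Omega_{K/\CC}$ be the $K$-span of the $dz_J$ with $J\subset I$. For disjoint $H,S$ put
\[C(H,S)=\Omega_{H\cup S}\Big/\sum_{i\in S}\Omega_{H\cup S\setminus i}.\]
Its dual is the space of $K$-rational vectors in $T_{H\cup S}$ that are divisible by $x^S$.

Choose $I_0$ such that $X_{I_0}$ is not the whole space. There is a nontrivial relation $\sum_{J\subset I_0}c_J\,dz_J=0$. Let $J_0$ be maximal with $c_{J_0}\ne0$. Then $T_{I_0}$ contains no polynomial $x^{J_0}g$ with $g(0)\ne0$.

We claim that $C(H,S)=0$ when $|H|,|S|\ge|I_0|$. Suppose that $0\neq x^Sg\in T_{H\cup S}$ has coefficients in $K$. By symmetry assume $J_0\subset S$ and $I_0\setminus J_0\subset H$. Choose $a\in\CC^{H\cup S}$ equal to $0$ on $J_0$ and to $1$ on $S\setminus J_0$, with $g(a)\ne0$. Substitute $x+a$ for $x$, apply $t_{-a}$ to the coefficients, and restrict to $I_0$. The result is an element of $T_{I_0}$ of the excluded form. This proves the claim.

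Let $k$ be least such that, for all sufficiently large $H$, we have $C(H,S)=0$ for all $|S|>k$. For such $H$,
\begin{equation}\label{eq:span}
\Omega_{H\cup I}=\sum_{S\subset I,\ |S|\le k}\Omega_{H\cup S}.
\end{equation}
Since $X_n$ contains the Segre variety, $k\ge1$. For $H\subset H'$ there is a transition map $C(H,S)\to C(H',S)$. By \eqref{eq:span}, it is surjective when $|S|=k$.

We show by downward induction on $|S|$ that all transition maps are injective once $H$ is large. This is clear for $|S|>k$. Let $C^0(H,S)$ consist of the elements killed by some transition map. The cokernel of $C(H,S)\to C(H\cup i,S)$ is $C(H,S\cup i)$. By induction, an element of $C^0(H\cup i,S)$ has zero image in this cokernel. It therefore comes from $C(H,S)$, and necessarily from $C^0(H,S)$. Thus $C^0(H,S)\to C^0(H',S)$ is surjective for all $H'\supset H$. It is also zero for large $H'$, because its source has finite dimension. So $C^0(H',S)=0$ for large $H'$, which completes the induction.

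For $|S|=k$ and large $H$, the transition maps are now isomorphisms. Let $d$ be the common dimension, which is positive by the choice of $k$. For every $S$, choose $\theta_S$ so that its differentials give a basis of $C(H,S)$. By \eqref{eq:span}, the $d\theta_S$ with $S\subset I$ span $\Omega_{H\cup I}$. If there were a relation among them, we could take a maximal $S$ occurring in it and project to $C(H\cup I\setminus S,S)$, contradicting injectivity.
\end{proof}

Thus $\dim X_n$ is eventually a polynomial of degree $k$. We enlarge $n_0$ so that Lemma~\ref{lem:irred} holds for $|I|\ge n_0$.

A derivation is \emph{defined over} $R$ if it preserves $\Kb_I$ for all $I\supset R$. For $|S|=k$ and $a\in\CC^S$, let $E_S^a$ be the space of derivations $\eta$ such that $\eta F_I$ is divisible by $\prod_{i\in S}(x_i-a_i)$ for all $I\supset S$. Put $E_S=E_S^0$. The $d$ derivations $\partial/\partial\theta_S$ form a basis of $E_S$, and their conjugates by a translation form a basis of $E_S^a$. This gives the following facts.
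\begin{enumerate}
\item[(E1)] Let $I\supset S$ with $|I\setminus S|\ge n_0$. Then $E_S^a$ has a basis defined over $I$, and $\eta\mapsto\eta F_I$ is an isomorphism from $E_S^a$ onto the space of vectors in $T_I$ divisible by $\prod_{i\in S}(x_i-a_i)$. Hence $\eta$ is defined over $I$ exactly when $\eta F_I$ has coefficients in $\Kb_I$.
\item[(E2)] If $a_i=0$ for some $i\in S\setminus I$, then $E_S^a$ annihilates $\Kb_I$.
\end{enumerate}

\section{Degeneration to a Segre product via valuations}\label{sec:val}

Axiom (F3) lets the generic tensor degenerate to a product. We need a degeneration that may be differentiated.

\begin{lemma}[Degeneration Lemma]\label{lem:val}
Let $A,B$ be disjoint, and let $H_A\subset A$ and $H_B\subset B$ have $n_0$ elements each. Put $h=F_B/z_\emptyset$. There is a valuation of $\Kb_{A\cup B}$, trivial on $\Kb_A$ and on $\Kb_B$, with the following properties. Here $\oo$ is its ring, $\mm$ is its maximal ideal, and $\equiv$ means that the difference has coefficients in $\mm$.
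\begin{enumerate}
\item[(a)] If $S\subset A\setminus H_A$ and $\eta\in E_S^a$ is defined over $A$, then $\eta F_{A\cup B}\equiv(\eta F_A)\,h$.
\item[(b)] If $S\subset B\setminus H_B$ and $\eta\in E_S$ is defined over $B$, then $\eta\oo\subset\oo$ and $\eta\mm\subset\mm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take very large disjoint sets $\tilde A\supset H_A$ and $\tilde B\supset H_B$. The products $fg$ with $f\in\widehat X_{\tilde A}$ and $g\in\widehat X_{\tilde B}$ form an irreducible closed subvariety of $\widehat X_{\tilde A\cup\tilde B}$. It is proper by Lemma~\ref{lem:irred}. In the normalized blow-up along it, choose a component of the exceptional divisor that dominates it. This gives a discrete valuation $\nu$, trivial on $K_{\tilde A}$ and $K_{\tilde B}$, with
\begin{equation}\label{eq:prod}
F_{\tilde A\cup\tilde B}\equiv F_{\tilde A}F_{\tilde B}/z_\emptyset .
\end{equation}
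The group of translations is connected and preserves the center, so it preserves $\nu$.

Use Lemma~\ref{lem:coord} with $H=H_A\cup H_B$. For $|S|=k$, take $\theta_S$ in $K_{H_A\cup S}$ when $S\subset\tilde A$, and in $K_{H_B\cup S}$ when $S\subset\tilde B$. Consider sets $A'\subset\tilde A\setminus H_A$ and $B'\subset\tilde B\setminus H_B$ of sizes $p=|A\setminus H_A|$ and $|B\setminus H_B|$. Call a $k$-subset $S$ of $A'$ or of $B'$ \emph{good} for $(A',B')$ if the residues of the entries of $\theta_S$ are algebraically independent over the residue field of
\[K'=\CC(\theta_{S'}:\ S'\subset A'\cup B',\ S'\ne S).\]

We claim that for some $(A',B')$ all these subsets are good. By the product Ramsey theorem, we can find sets $A'',B''$ of any prescribed size $N$ such that the positions of the bad subsets, in the increasing orders of $A'$ and $B'$, are the same for all $A'\subset A''$ and $B'\subset B''$. Suppose a bad position exists, say in $A'$, and fix $B'$. Divide $A''$ into $p$ consecutive intervals of size at least $\lfloor N/p\rfloor$. Let $\mathcal S$ be the set of transversals of the $k$ intervals in the bad position. Complete each $S\in\mathcal S$ to a set $A'$ by adding fixed elements of the other intervals. Then $S$ is bad for $(A',B')$, and $A'$ contains no other member of $\mathcal S$.

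The $\theta_{S'}$ with $S'\subset A''\cup B'$ have $d\binom Nk+O(N^{k-1})$ entries in total. Take the residue field of the field generated by those with $S'\notin\mathcal S$, and adjoin the residues of the $\theta_S$ with $S\in\mathcal S$. Each $S$ raises the transcendence degree by at most $d-1$. The resulting field therefore has transcendence degree at most
\[d\tbinom Nk+O(N^{k-1})-\lfloor N/p\rfloor^k .\]
But it contains the residues of $\theta_S$ for all $k$-subsets $S$ of $A''$. These $d\binom Nk$ elements are independent, since $\nu$ is trivial on $K_{\tilde A}$. For large $N$ this is a contradiction, which proves the claim. After relabeling we may assume that $A=H_A\cup A'$ and $B=H_B\cup B'$.

For good $S$, the value of a polynomial in $K'[\theta_S]$ is the least value of its coefficients. So each derivation $\eta=\partial/\partial\theta_S$ satisfies $\nu(\eta u)\ge\nu(u)$ on $K'(\theta_S)$.

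This inequality persists in finite extensions. Indeed, the residue characteristic is zero. After completing and enlarging, such an extension is an unramified one followed by adjoining a root $t^{1/c}$ of a uniformizer $t$ of the base. In the first step the ring is generated by a root $\alpha$ of an integral polynomial $g$ with $g'(\alpha)$ a unit, and $\eta\alpha=-(\eta g)(\alpha)/g'(\alpha)$ is integral. In the second step $\eta(t^{1/c})/t^{1/c}=\eta t/(ct)$ is integral.

Extend $\nu$ from $K_{A\cup B}$ to $\Kb_{A\cup B}$. Taking $\Kb_B$-linear combinations gives (b). Restricting \eqref{eq:prod} gives $F_{A\cup B}\equiv F_Ah$. Applying $\partial/\partial\theta_S$ and using (E2) gives (a) for a basis of $E_S$. A translation $t_a$ supported in $A$ preserves $\nu$, and
\[t_ah=F_{A\cup B}(a,x_B)/F_{A\cup B}(a,0)\equiv h .\]
So conjugation gives (a) for a basis of $E_S^a$. Taking $\Kb_A$-linear combinations finishes the proof.
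\end{proof}

\section{Determinants from the tangent space}\label{sec:det}

Fix a set $S_0$ with $k-1$ elements. For $j\notin S_0$ and $b\in\CC$, let $E_j(b)=E_{S_0\cup j}^a$, where $a$ is $0$ on $S_0$ and $b$ at $j$. Let $W_I\subset T_I$ be the subspace of vectors divisible by $x^{S_0}$. For $|I|\ge n_0+k$, let $V_j\subset W_I\otimes\OO_{\PP^1}$ be the kernel of substituting a point of $\PP^1$ for $x_j$. By (E1) it is a subbundle of rank $d$, with fiber $E_j(b)F_I$ at $b\in\CC$.

\begin{lemma}\label{lem:codim}
Let $J\subset I\setminus S_0$ with $|I\setminus(S_0\cup J)|\ge2n_0$. Then $\bigoplus_{j\in J}V_j(y_j)\to W_I$ is injective for all $y\in(\PP^1)^J$ outside a set of codimension at least two.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:coord} gives injectivity at $y=0$. Suppose that injectivity fails along an irreducible divisor $Y$, and take a relation $\sum g_j=0$ at the generic point of $Y$. At least two of the $g_j$ are nonzero. So we can choose $l$ such that $g_l\ne0$ and $Y$ surjects onto the $l$th factor.

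Each $g_j$ vanishes at $x_j=y_j$. Hence $g_l$ vanishes when $x_j=y_j$ for all $j\in J\setminus l$. This substitution is therefore non-injective on $V_l(y_l)$ for every $y\in Y$. In particular this holds on the slice $Y\cap\{y_l=0\}$, which is a nonempty divisor $\{\sigma=0\}$ in $(\PP^1)^{J\setminus l}$.

Split $I=A\sqcup B$, where $A=S_0\cup\{l\}\cup H_A$ and both $H_A$ and $H_B\subset B$ avoid $S_0\cup J$. By Lemma~\ref{lem:val}(a), $V_l(0)$ has a basis congruent to $h$ times $d$ independent polynomials over $K_A$. So some $d\times d$ minor of the substitution $x_B=y$ on $V_l(0)$ is congruent to a unit times $h(y)^d$. The form $\sigma$ divides this minor. By Gauss's lemma, a suitable multiple of $\sigma$ reduces to a nonconstant factor of $h^d$ that does not involve the sites in $H_B$. This contradicts Lemma~\ref{lem:irred}.
\end{proof}

We will need to work with parts of the bundles $V_j$.

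\begin{definition}
Let $R\supset S_0$ with $|R\setminus S_0|\ge2n_0$. A \emph{strand} of rank $\rho\ge1$ over $R$ assigns a row $v_j(b)$ of $\rho$ elements of $E_j(b)$ to each $j\notin R$ and to all but finitely many $b\in\CC$, including $b=0$. We require that:
\begin{enumerate}
\item $v_j(b)F_{R\cup j}$ is a rational function of $b$ with coefficients in $\Kb_{R\cup j}$;
\item the entries of $v_j:=v_j(0)$ are independent;
\item $\dim W(J)-\rho|J|$ is bounded above as $J$ ranges over the sets disjoint from $R$, where $W(J)$ is the span of the entries of all $v_j(b)F_{R\cup J}$ with $j\in J$.
\end{enumerate}
\end{definition}

A strand remains one when $R$ is enlarged. Local frames of the $V_j$ form a strand of rank $d$, which we call the \emph{full strand}. Indeed, by Lemma~\ref{lem:coord}, $\dim W_{R\cup J}-d|J|$ is constant.

\begin{prop}\label{prop:det}
For every strand there are a set $A\supset R$ and a row $u$ of $e$ derivations defined over $A$ with the following property. Let $B$ be disjoint from $A$, with $|B|\ge n_0$, and put $I=A\cup B$. Take a valuation as in Lemma~\ref{lem:val}, with $H_A\subset R\setminus S_0$. Then there are unique expansions
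\begin{equation}\label{eq:M}
v_j(b)F_I=\sum_{l\in B}(v_lF_I)\,M_{lj}(b)+(uF_I)\,\alpha_j(b)\qquad(j\in B).
\end{equation}
They are rational in $b$ and regular at $0$. The block matrix $M=(M_{lj}(x_j))$ satisfies $M(0)=1$ and the following.
\begin{enumerate}
\item[(a)] $M_{lj}$ has coefficients in $\Kb_{A\cup\{j,l\}}$, and $\alpha_j$ has coefficients in $\Kb_{A\cup j}$.
\item[(b)] $\det M=\tau\prod_j\varphi_j(x_j)$, where the $\varphi_j$ are rational, $\varphi_j(0)=1$, and
\[\tau=\det(1+L(\xx\otimes1_m))\equiv h^m\]
for some matrix $L$ and some $m$ with $\rho\le m\le e$.
\item[(c)] If $m=\rho$, the frames $v_j(b)$ can be changed, keeping $v_j(0)$, so that $M=1+\beta\xx$ with $\beta$ independent of $x$, and $\det M=\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $J_0$ maximizing $\dim W(J_0)-\rho|J_0|$, and put $A=R\cup J_0$. Choose $u$ among the entries of the $v_j(b)$, $j\in J_0$, so that $uF_A$ is a basis of $W(J_0)$.

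The entries of the $v_lF_I$, $l\in B$, are independent and restrict to zero on $A$. By maximality, they and the entries of $uF_I$ together form a basis of $W=W(J_0\cup B)$. This gives \eqref{eq:M}. Rationality and regularity follow from (E1). Restricting \eqref{eq:M} to $A\cup\{j,l\}$ and to $A\cup j$ gives (a).

Let $V_j'\subset V_j$ be the subbundle generically spanned by $v_j(b)F_I$. It lies in $W\otimes\OO$. No nonzero polynomial is divisible by all $x_j-b$, so $V_j'$ is a sum of $\rho$ line bundles of negative degree. Write its degree as $-m_j$, so that $m_j\ge\rho$. Let $U$ be the span of $uF_I$, and let $\tau$ be the determinant of
\[\bigoplus_{j\in B}V_j'\longrightarrow(W/U)\otimes\OO\qquad\text{on }(\PP^1)^B,\]
normalized by $\tau(0)=1$. It is a form of multidegree $(m_j)$. Since $M$ is the matrix of this map in the frames $v_j(x_j)$, we have $\det M=\tau\prod\varphi_j(x_j)$.

By Lemma~\ref{lem:codim}, the quotient of $W\otimes\OO$ by $\bigoplus V_j'$ is a bundle of rank $e$ outside codimension two. The determinant of the map from $U\otimes\OO$ to this quotient is $\tau$, up to a constant. Substitution of $y$ for $x_B$ factors through the quotient. So $\tau$ divides every $e\times e$ minor of the substitution map on $U$.

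By Lemma~\ref{lem:val}(a), $uF_I\equiv(uF_A)h$. Hence one of these minors is congruent to a unit times $h^e$. By Gauss's lemma and Lemma~\ref{lem:irred}, a multiple of $\tau$ is congruent to $h^m$ for some $m\le e$. All $m_j$ then equal $m$, and comparing constant terms gives $\tau\equiv h^m$.

In frames adapted to the splittings of the $V_j'$, the columns belonging to $j$ are polynomials in $x_j$ whose degrees add up to $m$. The companion matrix construction replaces a column of degree $c$ by $c$ linear columns and adds $c-1$ rows, changing the determinant at most by a sign. This gives the matrix $L$ in (b).

If $m=\rho$, then $V_j'\cong\OO(-1)^\rho$. A vector that is linear in $b$ and divisible by $x_j-b$ has the form $(x_j-b)g$ with $g$ independent of $b$. So we may replace $v_j(b)F_I$ by $(x_j-b)\,v_jF_I/x_j$. By (E1), these frames are still defined over $R\cup j$. This proves (c).
\end{proof}

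\begin{proof}[Proof of Theorem~\ref{thm:power}]
Apply Proposition~\ref{prop:det} to the full strand. Every complex polynomial equation satisfied by the determinants $\det(1+L(\xx\otimes1_m))$ is satisfied by $\tau$, and hence by its reduction. Since $\Kb_B$ embeds in the residue field, the equation is satisfied by $h^m$. Now $h$ is the generic point of $X_B$, and $m\le e$ with $e$ independent of $B$. Block diagonal matrices show that the exponent $e!$ works for all large $n$. Restriction gives the remaining $n$.
\end{proof}

The map $f\mapsto f^m$ is injective on projective space, so Theorem~\ref{thm:power} gives $\dim X_n\le m^2n^2$. Thus $k\le2$. \emph{From now on $X$ is superlinear, so $k=2$.}

\section{The multiplication of pair derivations}\label{sec:alg}

\subsection{Construction}
Write $E_{ij}=E_{\{i,j\}}$. Let $i,j,l$ be distinct, let $\eta\in E_{jl}$, and let $\xi\in E_{ij}$ be defined over a set that does not contain $l$. Write $F_I=F_{I\setminus j}+x_jF'$.

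The line $F_{I\setminus j}+bF'$ lies in $\widehat X_{I\setminus j}$, so $F'\in T_{I\setminus j}$. This space has a basis whose coefficients are annihilated by $\xi$ and $\eta$. Hence $\eta\xi F'\in T_{I\setminus j}$. This vector is divisible by $x_i$. It is also divisible by $x_l$, because $\eta$ annihilates $\xi F_{I\setminus l}$ by (E2). So there is a unique $\xi*\eta\in E_{il}$ with
\begin{equation}\label{eq:star}
\eta(\xi F_I)=x_j\,(\xi*\eta)F_{I\setminus j}\qquad\text{for all }I\supset\{i,j,l\}.
\end{equation}
This is linear in $\eta$. It is linear in $\xi$ over every $\Kb_R$ with $l\notin R$. So it extends uniquely to a bilinear map $E_{ij}\times E_{jl}\to E_{il}$. The same construction applies with $x_i-b$ in place of $x_i$.

\begin{lemma}\label{lem:assoc}
Let $i,j,l,p$ be distinct, and let $\xi\in E_{ij}$, $\eta\in E_{jl}$, $\zeta\in E_{lp}$. Then $\xi*\eta=\eta*\xi$ and $(\xi*\eta)*\zeta=\xi*(\eta*\zeta)$.
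\end{lemma}
\begin{proof}
By multilinearity we may use coordinate derivations for a set $H$ avoiding the four sites. These commute, which gives the first identity. The product $\xi*\eta$ is defined over $H\cup\{i,j,l\}$. So two applications of \eqref{eq:star} give
\[\zeta\eta\xi F_I=x_jx_l\,((\xi*\eta)*\zeta)F_{I\setminus\{j,l\}}.\]
Applying the derivations in the opposite order gives the second identity.
\end{proof}

Take $S_0=\{i\}$. In the situation of Proposition~\ref{prop:det}, put $\beta_{lj}=M_{lj}'(0)$. These blocks play the role of the rotation coefficients of a Darboux system. The multiplication computes their derivatives.

\begin{lemma}\label{lem:deriv}
Let $j,l\in B$ be distinct and let $\eta\in E_{jl}$. Then $\eta$ annihilates all blocks of $M$ except possibly $M_{lj}$ and $M_{jl}$, and
\[v_j*\eta=-v_l\,\eta(\beta_{lj}).\]
\end{lemma}
\begin{proof}
The first statement follows from Proposition~\ref{prop:det}(a) and (E2). The left side of \eqref{eq:M} is divisible by $x_j-b$. Differentiating at $b=0$ and then setting $x_j=0$ gives
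\[-v_jF_I/x_j=\sum_{p\in B\setminus j}(v_pF_{I\setminus j})\,\beta_{pj}+(uF_{I\setminus j})\,\alpha_j'(0).\]
Apply $\eta$. By \eqref{eq:star}, the left side becomes $-(v_j*\eta)F_{I\setminus j}$. On the right, $\eta$ annihilates every factor except $\beta_{lj}$.
\end{proof}

\subsection{Modules}
For $|R|\ge n_0$, let $\Gamma_R$ be the group of automorphisms of $\Kb$ that fix $\Kb_R$ pointwise and extend a finitely supported permutation of the sites outside $R$.

Every even permutation of this kind extends to an element of $\Gamma_R$. Indeed, these permutations form an infinite simple group. It acts on $K\cap\Kb_R$ with finite orbits, and hence trivially. Moreover, $K$ and $\Kb_R$ are linearly disjoint over their intersection, since $\Kb_R$ is Galois over it.

The fixed field of $\Gamma_R$ is $\Kb_R$, because Lemma~\ref{lem:coord} gives $\Kb_I\cap\Kb_{I'}=\Kb_R$ when $I\cap I'=R$. So every $\Gamma_R$-stable subspace of $\Kb^s$ has a basis over $\Kb_R$. The group $\Gamma_R$ acts on derivations by conjugation, and this action respects $*$.

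\begin{definition}
A \emph{module} over $R$ consists of finite-dimensional spaces $N_j$ for $j\notin R$, bilinear maps $*:N_j\times E_{jl}\to N_l$ for $j\ne l$, and a compatible semilinear action of $\Gamma_R$ with $\gamma N_j=N_{\gamma j}$. We require that $(v*\eta)*\zeta=v*(\eta*\zeta)$ along any three distinct sites. We also require that $N_j$ have a basis fixed by $\Gamma_{R\cup j}$, and we call such a basis \emph{rational}.

A module is \emph{simple} if it is nonzero and every nonzero $v\in N_j$ satisfies $v*E_{jl}=N_l$ for all but finitely many $l$. Two modules are \emph{isomorphic} if they are equivariantly isomorphic over some larger set.
\end{definition}

The \emph{dual} module has spaces $N_j^*$ and action $(\phi*\eta)(w)=\phi(w*\eta)$. The next lemma is the form of Burnside's theorem that we need.

\begin{lemma}\label{lem:dense}
If $N^1,\dots,N^c$ are pairwise non-isomorphic simple modules over $R$, then
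\[E_{jl}\to\bigoplus_a\Hom(N_j^a,N_l^a)\]
is surjective for all distinct $j,l\notin R$. In particular $c\le d$, and the dual of a simple module is simple.
\end{lemma}
\begin{proof}
Put $N=\bigoplus N^a$ and fix $j$. Let $\mathcal L\subset\End N_j$ be the span of the products along all triangles $j\to l\to p\to j$ outside $R$.

The spans of the triangles that avoid larger and larger finite sets of other sites decrease, and so stabilize to a $\Gamma_{R\cup j}$-stable subspace. This group moves any triangle off any such set. So the stable subspace is $\mathcal L$, and we may always use triangles through new sites. Associativity then shortens a product of two triangles to a triangle. It also shortens a triangle followed by a step $j\to l$ to a single step. Thus $\mathcal L$ is an algebra, and the image of $E_{jl}$ is closed under precomposition with $\mathcal L$.

By simplicity and symmetry, $N_l^a*E_{lp}$ spans $N_p^a$ for all distinct $l,p\notin R$. Hence $\mathcal Lv=N_j^a$ for every nonzero $v\in N_j^a$. If the $\mathcal L$-modules $N_j^a$ are pairwise non-isomorphic, the density theorem gives $\mathcal L=\bigoplus\End N_j^a$, and the lemma follows.

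Suppose instead that $\phi:N_j^1\to N_j^2$ is an isomorphism of $\mathcal L$-modules. For $l\ne j$, let $\Phi_l\subset N_l^1\oplus N_l^2$ be the span of the pairs $(v*\eta,\phi(v)*\eta)$. It surjects onto both summands. Two further steps $l\to p\to j$ carry it into the graph of $\phi$. By simplicity, it therefore meets both summands trivially. So $\Phi_l$ is the graph of an isomorphism, and $\Phi_l*E_{lp}\subset\Phi_p$ by associativity. These isomorphisms are equivariant once $R$ is enlarged so that $j\in R$ and $\phi$ has its entries in $\Kb_R$. This contradicts the hypothesis.
\end{proof}

For $\xi\in E_{io}$ defined over $R\supset\{i,o\}$, the spaces $\xi*E_{oj}\subset E_{ij}$ form a module. Their dimension does not depend on $j\notin R$. We denote it by $\rho(\xi)$, the order of the pair $(i,o)$ being understood.

\begin{lemma}\label{lem:strand}
If $\rho(\xi)>0$, then after enlarging $R$ there is a strand for which $v_j$ is a basis of $\xi*E_{oj}$.
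\end{lemma}
\begin{proof}
Use coordinates with $H=R\setminus\{i,o\}$. Let $w(b)$ run through a frame, rational in $b$ and regular at $0$, of the spaces $E^a_{\{o,j\}}$ with $a_o=0$ and $a_j=b$. Choose it defined over $H\cup\{o,j\}$. Let $v_j(b)$ consist of $\rho(\xi)$ of the products $w(b)*\xi$ that are independent at $b=0$. Conditions (1) and (2) of the definition hold.

To check (3), put $I=R\cup J$. On $\Kb_I$, the derivation $w(b)$ is a combination of the $\partial/\partial\theta_{\{o\}}$ and the $\partial/\partial\theta_{\{o,l\}}$. By (E2), $\xi$ annihilates all the coefficients except those with $l=i$. In $\xi(w(b)F_I)$, the terms with $l\in J$ therefore lie in $x_o(\xi*E_{ol})F_{I\setminus o}$. The other terms lie in the span of $\partial F_I$ and $\xi\partial F_I$, where $\partial$ runs through the coordinate derivations indexed by $\{o\}$ and $\{o,i\}$.

By \eqref{eq:star}, the restriction of $W(J)$ to $I\setminus o$ thus has dimension at most $\rho(\xi)|J|$ plus a constant. The kernel of this restriction lies in $E_{io}F_I$, which has dimension $d$.
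\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:examples}, it remains to identify our proper superlinear family $X$. We find a simple module, normalize the matrix $M$ attached to it, bound the dimension of the module, and then treat the cases that remain.

Let $\lambda_\kappa$ and $\ell_\kappa$ be the coefficients of a monomial $x^\kappa$ in $\log h$ and $\log\det M$. We identify sets with their indicator vectors. By Proposition~\ref{prop:det}(b),
\begin{equation}\label{eq:log}
\ell_\kappa\equiv m\lambda_\kappa\qquad\text{whenever $x^\kappa$ involves at least two variables.}
\end{equation}
The expansion $\log\det M=\sum_{c\ge1}(-1)^{c-1}\tr(M-1)^c/c$ expresses $\ell_\kappa$ as a sum over closed walks.

\subsection{A simple module}
We first show that no strand satisfies $v_j*E_{jl}=0$ for all $j,l$. Suppose one does. Take $|B|\ge n_0+2$, distinct $j,l\in B\setminus H_B$, and a nonzero $\eta\in E_{jl}$ defined over $B$. For $J\subset B$ with $|J|\ge2$, the coefficient $\ell_J$ is a polynomial in the off-diagonal blocks of $\beta$. So $\eta\ell_J=0$ by Lemma~\ref{lem:deriv}. By \eqref{eq:log} and Lemma~\ref{lem:val}(b), $\eta\lambda_J\in\mm\cap\Kb_B=0$. By (E2), $\eta$ also annihilates $z_J$ for $|J|\le1$. These quantities generate $K_B$, so $\eta F_B=0$. This contradicts (E1).

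Applied to the full strand, this shows that $*$ is not zero. Choose $\xi\in E_{io}$ with the least positive value $\rho=\rho(\xi)$, and take the strand of Lemma~\ref{lem:strand}. Put
\[N_j=\xi*E_{oj},\qquad N_j^0=\{v\in N_j:\rho(v)=0\}.\]
By symmetry, $N_j^0*E_{jl}=0$ for all $l\notin R\cup j$. By the previous paragraph, $N^0\ne N$. If $v\in N_j\setminus N_j^0$, then the minimality of $\rho$ gives $v*E_{jl}=N_l$ for all but finitely many $l$. Hence $\overline N=N/N^0$ is simple. Let $s=\dim\overline N_j$.

\subsection{Normalization}
Suppose first that $\overline N$ is isomorphic to its dual. After enlarging $R$, there are nondegenerate bilinear forms on the $\overline N_j$ with $\langle v*\eta,w\rangle=\langle v,w*\eta\rangle$. The transposed forms have the same property. By Lemma~\ref{lem:dense}, they are a common scalar multiple of the given ones. So the forms are all symmetric or all alternating. Choose rational orthonormal or symplectic bases. Call a pair $(T,T')$ of complex $s\times s$ matrices \emph{admissible} if $T'$ is the adjoint of $T$.

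If $\overline N$ is not self-dual, choose any rational bases and call every pair admissible.

In both cases Lemma~\ref{lem:dense} gives the following. For every admissible pair $(T,T')$, some $\eta\in E_{jl}$ defined over $R\cup\{j,l\}$ acts by $T$ from $\overline N_j$ to $\overline N_l$ and by $T'$ from $\overline N_l$ to $\overline N_j$.

Take $A\supset R$ as in Proposition~\ref{prop:det}. The derivations just found involve sites of $A$, while Lemma~\ref{lem:val}(b) requires derivations defined over $B$. To correct this, move all the data by automorphisms of $\Kb$ extending permutations, so as to obtain $d+1$ copies with disjoint sets $A$. By Lemma~\ref{lem:dense}, two of the copies of $\overline N$ are isomorphic. Keep our notation for the first, and let $A^*$ be the set belonging to the second. Let the isomorphism be defined over $R'\supset A\cup A^*$.

Transport the chosen bases from the second copy to $\overline N_j$. Lift them to $N_j$, and complete them by bases of $N_j^0$, all over $\Kb_{R'\cup j}$. In these bases, the admissible pairs are realized by derivations defined over $A^*\cup\{j,l\}$.

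Let $Q$ be any set of at least five sites outside $R'$. Apply Proposition~\ref{prop:det} with $B=(R'\setminus A)\cup Q$ and $H_B\subset A^*$. Set the variables outside $Q$ to zero. Then $h$ becomes the generic point $F_Q/z_\emptyset$ of $X_Q$, and $\det M$ becomes the determinant of the submatrix indexed by $Q$. Replace $M$ by this submatrix, conjugated into the new bases. Its block $M_{lj}$ has coefficients in $\Kb_{R'\cup\{j,l\}}$. Lemmas~\ref{lem:val}(b) and~\ref{lem:deriv} now give:

\begin{enumerate}
\item[$(*)$] For distinct $j,l\in Q$ and admissible $(T,T')$, there is a derivation that preserves $\oo$, $\mm$ and $\Kb_{R'\cup\{j,l\}}$, and annihilates $\Kb_{R'\cup J}$ whenever $J\subset Q$ does not contain $\{j,l\}$. It sends $\beta_{lj}$ and $\beta_{jl}$ to maps that vanish on $N^0$ and induce $T$ and $T'$ on $\overline N$.
\end{enumerate}

\subsection{The dimension of the module}
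\begin{lemma}\label{lem:three}
We have $N^0=0$ and $m=\rho=s$. Either $s=1$, or $s=2$ and the forms are alternating.
\end{lemma}
\begin{proof}
Choose a site $j\in Q$ and disjoint pairs $J_1,J_2\subset Q\setminus j$, and put $J=J_1\cup J_2$. Since $h$ is affine in $x_j$, we have $\log h=\log(h|_{x_j=0})+\log(1+x_j\psi)$ for a series $\psi$ in the other variables. For $x^\kappa=x_j^2x^J$ this gives
\begin{equation}\label{eq:affine}
\lambda_\kappa=-\frac12\sum_{J'\sqcup J''=J}\lambda_{j\cup J'}\lambda_{j\cup J''}.
\end{equation}
Apply six derivations from $(*)$, one for each edge of the triangles $j\cup J_1$ and $j\cup J_2$. On the $a$th triangle use an arbitrary admissible pair $(T_a,T_a')$ for one edge and the pair $(1,1)$ for the other two. Put $Y_a=T_a+T_a'$.

By \eqref{eq:log}, we may compute with closed walks modulo $\mm$. The coefficient $\lambda_{\{j\}}$, to which \eqref{eq:log} does not apply, is integral and is annihilated by all six derivations. A term survives only if it uses all six edges.

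In $\ell_\kappa$, the surviving walks go once around each triangle, in either direction. They contribute $-\tr(Y_1Y_2)$. On the right of \eqref{eq:affine}, only $\{J',J''\}=\{J_1,J_2\}$ survives, and $\ell_{j\cup J_a}$ contributes $\tr Y_a$. These traces may be computed on $\overline N$, since the maps vanish on $N^0$. Both sides are now complex numbers, so the congruence is an equality:
\begin{equation}\label{eq:trace}
m\tr(Y_1Y_2)=\tr Y_1\,\tr Y_2 .
\end{equation}

The $Y_a$ range over all matrices, or over all self-adjoint matrices if $\overline N$ is self-dual. The trace form is nondegenerate on this space. By \eqref{eq:trace}, the space has dimension one. Its dimension is $s^2$, $\binom{s+1}2$ or $\binom s2$ in the non-self-dual, symmetric and alternating cases. This gives the possible values of $s$. Taking $Y_1=Y_2=1$ gives $m=s$. Finally $s\le\rho\le m$, so $\rho=s$ and $N^0=0$.
\end{proof}

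By Proposition~\ref{prop:det}(c), we may now assume that $M=1+\beta\xx$. Thus
\begin{equation}\label{eq:final}
\tau=\det(1+\beta\xx)\equiv h^s .
\end{equation}
On polynomials in the entries of $\beta$, the derivations in $(*)$ act as derivations with constant coefficients.

We will use the following observation. Suppose a matrix has entries in $\oo$, and some derivation that preserves $\mm$ sends it to a complex matrix $C$. Then the ideal of complex polynomials vanishing on its reduction is stable under differentiation in the direction $C$. So the complex variety defined by this ideal, which we call the \emph{locus} of the matrix, is stable under adding multiples of $C$. Recall also that, by (F1), adding scalars to the diagonal blocks preserves membership in $X$.

\subsection{The case $s=1$}
By \eqref{eq:final}, $\beta_{jj}$ and $\beta_{jl}\beta_{lj}$ lie in $\oo$. Differentiating the product with the pair $(1,1)$ shows that $\beta_{jl}+\beta_{lj}\in\oo$. Since $\oo$ is integrally closed, $\beta$ has entries in $\oo$. Put $q=|Q|$. By \eqref{eq:final}, the map $L\mapsto\det(1+L\xx)$ sends the locus of $\beta$ dominantly to $X_q$. In particular $X_q\subset D_q$.

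If $\overline N$ is not self-dual, the locus is stable under adding arbitrary off-diagonal entries. Hence $X_q=D_q$ for all large $q$, and $X=D$.

If $\overline N$ is self-dual, the locus is stable under adding symmetric off-diagonal entries. Let $2r_q$ be the generic rank of $L-L^T$ on the locus. Then $X_q\subset Z_q^{(r_q)}$. Moreover, there is a complex skew matrix $\Sigma$ of rank $2r_q$ such that $\det(1+(\Sigma+\Theta)\xx)\in\widehat X_q$ for every symmetric $\Theta$. We claim that
\begin{equation}\label{eq:contain}
Z_n^{(r)}\subset X_n\qquad\text{if }r\le r_q\text{ and }n+2r\le q .
\end{equation}

Choose an invertible principal submatrix $\Sigma_{JJ}$ of size $2r$ and a set $I$ of $n$ other sites. Take $\Theta_{JJ}=0$, $\Theta_{IJ}=tU$ and $\Theta_{II}=t^2\Theta_0$, where $U$ is arbitrary and $\Theta_0$ is symmetric. Restrict to $I\cup J$ and extract the coefficient of $x^J$, which is a contraction. Up to a scalar, the result is $\det(1+C_t\xx)$ for the Schur complement
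\[C_t=t^2(\Theta_0-U\Sigma_{JJ}^{-1}U^T)+O(t).\]
Rescale the variables by $t^{-2}$ and let $t\to\infty$. Every matrix whose skew part has rank at most $2r$ arises as such a limit. This proves \eqref{eq:contain}.

If the $r_q$ are unbounded, then \eqref{eq:contain} gives $X=D$. Otherwise some value $r$ occurs for infinitely many $q$. Then restriction gives $X\subset Z^{(r)}$, and \eqref{eq:contain} gives equality.

\subsection{The case $s=2$}
Write $\beta=\Theta+\Sigma$ with $\Theta^\dagger=\Theta$ and $\Sigma^\dagger=-\Sigma$. A self-adjoint $2\times2$ matrix is a scalar, and an anti-self-adjoint one is traceless. The derivations in $(*)$ annihilate $\Sigma$ and move the blocks $\Theta_{lj}$, $l<j$, in arbitrary directions.

The coefficients of $\log\tau$ lie in $\oo$. The linear ones show that $\Theta_{jj}$ is integral. The coefficient of $x_jx_l$ is $-\tr(\beta_{jl}\beta_{lj})$. Differentiating it with the pair $(T,T^\dagger)$ shows that $\tr(T\Theta_{jl})\in\oo$ for all complex $T$. So $\Theta$ is integral. The matrix $\Sigma$ need not be integral, but we show that it does not affect the reduction of the determinant after one site is removed.

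Fix $j\in Q$, and use primes for the submatrices indexed by $Q\setminus j$. Then
\[\tau=\det(1+\beta'\xx')\det(1+x_jC),\qquad C=\beta_{jj}-\beta_{j\bullet}\,\xx'(1+\beta'\xx')^{-1}\beta_{\bullet j}.\]
The first factor is $\tau|_{x_j=0}$, so it is a unit in the ring of power series over $\oo$. Since $\tau\equiv h^2$, the discriminant of $\tau$ in $x_j$ is $\equiv0$. Therefore $\det C^-\equiv0$ as a power series, where $C^-$ is the traceless part of $C$.

Let $U$ be any complex row of $2\times2$ blocks. A sum of derivations from $(*)$ sends $\beta_{j\bullet}$ to $U$ and $\beta_{\bullet j}$ to $U^\dagger$, and annihilates $\beta_{jj}$ and $\beta'$. Applying it four times gives
\[\det\big((U\xx'(1+\beta'\xx')^{-1}U^\dagger)^-\big)\equiv0 .\]
The matrix $U\xx'U^\dagger$ is self-adjoint, so the part of degree four in $x$ is $\det(U\xx'\Sigma'\xx'U^\dagger)$. Setting $\xx'=1$ in this part gives
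\[\det(U\Sigma'\omega^{-1}U^T)\equiv0\qquad\text{for every complex }U .\]
The matrix $\Sigma'\omega^{-1}$ is symmetric. The $2\times2$ minors of a generic symmetric matrix span an irreducible module for the general linear group, so they are linear combinations of the quadrics just displayed. Hence all $2\times2$ minors of $\Sigma'$ lie in $\mm$. By the Smith normal form over $\oo$, so do all larger minors.

Expand $\det(1+\Theta'\xx'+\Sigma'\xx')$ in minors of $\Sigma'$. Since $\Theta'$ is integral, the terms of order at least two are $\equiv0$. The term of order one is
\[\det(1+\Theta'\xx')\,\tr\big(\xx'(1+\Theta'\xx')^{-1}\Sigma'\big).\]
It vanishes, because $\xx'(1+\Theta'\xx')^{-1}$ is self-adjoint and $\Sigma'$ is anti-self-adjoint. We conclude that
\[(h|_{x_j=0})^2\equiv\det(1+\Theta'\xx').\]

By \eqref{eq:pf} and comparison of constant terms, the principal Pfaffians of $\omega\Theta'$ reduce to the generic point of $X_{Q\setminus j}$. So $X_n\subset\Pf_n$ for $n=|Q|-1$. The locus of $\Theta'$ is stable under adding any self-adjoint matrix with zero diagonal blocks, and the diagonal blocks are free by (F1). So $X_n=\Pf_n$. This holds for all large $n$, and hence for all $n$ by restriction. The proof of Theorem~\ref{thm:main} is complete. \qed

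\end{document}
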